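\documentclass[11pt, reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{defn}{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bbr}{\mathbb R}
\newcommand{\bbg}{\mathbb G}
\newcommand{\bbw}{\mathbb W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Ch}{\mathsf C}
\newcommand{\vep}{\varepsilon}
\newcommand{\prob}{\stackrel{P}{\longrightarrow}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\HS}{{\rm HS}}
\def\E{{\rm E}}
\def\Var{{\rm Var}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spec}{spec}
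\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Outliers of random graphs with given degrees]{Gaussian fluctuations of the outlying eigenvalues of random graphs with given bounded degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a uniformly random graph on $N$ vertices with prescribed degrees, the largest of which is a constant $\Delta$. The edges may carry bounded i.i.d.\ weights and the vertices bounded i.i.d.\ potentials. The eigenvalues outside the bulk converge to those of an operator on the space of Galton--Watson trees. We show that they fluctuate on the scale $N^{-1/2}$: simple outliers are jointly Gaussian with an explicit covariance, and a multiple outlier splits like the spectrum of a Gaussian matrix. In particular, for a non-degenerate limiting degree law, the largest adjacency eigenvalue obeys a non-degenerate central limit theorem whenever its limit exceeds $2\sqrt{\Delta-1}$. This extends the theorem of F\"uredi and Koml\'os to bounded degrees. The same conclusion holds for the isolated ground state energy of the Anderson model on a random regular graph. The cavity equations predicted for these models, and the limiting behaviour of the eigenvectors, are obtained along the way.
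\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The largest eigenvalue of the adjacency matrix of a graph is the growth rate of the number of its walks, and the associated eigenvector is a standard measure of the centrality of the vertices. In many random graphs this eigenvalue is separated from the rest of the spectrum. One then asks where it lies and how it fluctuates. This article answers both questions for a uniformly random graph with a prescribed sequence of bounded degrees, and for weighted versions of that graph.

For graphs with independent edges the subject goes back to F\"uredi and Koml\'os \cite{FK}, who proved that the largest eigenvalue of a dense Erd\H{o}s--R\'enyi graph is asymptotically normal. Janson \cite{Jan05} treated graphs with a given number of edges. Average degrees as small as a power of $\log N$ were reached in \cite{EKYY}. In that range, central limit theorems were proved in \cite{CCH} for the outliers of inhomogeneous graphs of finite rank, and in \cite{DGHHM} for the Chung--Lu model. Directed graphs were recently considered in \cite{HP}. All these results need diverging degrees. Indeed, the largest eigenvalue of an Erd\H{o}s--R\'enyi graph of bounded average degree is governed by its largest degree \cite{KS}.

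Less is known when the degrees are prescribed. For comparable degrees that diverge more slowly than $\sqrt N$, the expectation of the largest eigenvalue and a weak law of large numbers were obtained in \cite{DGHH}. For bounded degrees, the limit of the largest eigenvalue and the law of its eigenvector were predicted by the cavity method in \cite{KTW,KT,SVK}. The same method led Biroli, Semerjian and Tarzia \cite{BST} to predict that the Anderson model on a random regular graph has an isolated and extended ground state up to a critical strength of the disorder. Rigorous work at bounded degree has concerned the location of the extreme eigenvalues: see \cite{Fri,BC,CGTV} for regular graphs and random permutations, and \cite{LWY,DM} for the non-backtracking and normalized matrices of irregular graphs. Closest to our first theorem is the work of Bowen \cite{Bow}, who identified the outliers of a regular block model with those of a Koopman operator on a labelled tree. To our knowledge, no limit law for the fluctuations of an adjacency outlier of an irregular graph of bounded degree has been proved, nor one for the isolated eigenvalue of the Anderson model.

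Bounded degrees are harder for the following reason. When the degrees diverge, the matrix is a low rank expectation plus a noise of much smaller norm, and the first terms of a resolvent expansion determine the fluctuation. When they are bounded there is no small parameter, and the eigenvector at a vertex depends on its neighbourhoods of every radius. Central limit theorems for local statistics \cite{BR} do not apply directly. A local approximation of fixed radius has an error of order one, while the fluctuation is of order $N^{-1/2}$.

We prove a limit law for every eigenvalue outside the bulk, including those in interior gaps of the spectrum. The variance is expressed through the solution of the cavity equations, and it is shown to be positive for the largest eigenvalue. Two arguments are central. The first applies the polynomial method of Chen, Garza-Vargas, Tropp and van Handel \cite{CGTV} to the \emph{mean square error} of a quadratic form $\la f,g(H)\tilde f\ra$. The resulting bound grows only polynomially in the degree of $g$, so that a central limit theorem passes from polynomial to smooth $g$. The second shows that an outlying eigenvector is almost determined by local information. It exchanges the neighbourhoods of two vertices by switchings, in the spirit of the local resampling of \cite{BHY}, and controls the total effect by Enflo's inequality \cite{Enf}. An outlier is then read off from a matrix of quadratic forms of fixed size, a type of reduction used in \cite{CCH} with the resolvent of the noise.

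Section \ref{sec:result} contains the model and the results, and Section \ref{sec:eg} three examples. The estimates needed are collected in Section \ref{sec:est}. The theorems are proved in Section \ref{sec:proof}, and the estimates in Section \ref{sec:app}.

\section{The set-up and the results}\label{sec:result}

Fix a finite set $\cD$ of positive integers with $\Delta=\max\cD\ge3$.

\medskip\noindent\textbf{Assumption D.} The degrees $d_1,\ldots,d_N$, which may depend on $N$, belong to $\cD$ and have an even sum $m$. Their empirical law $p_N$ converges to a law $p$ with $p(d)>0$ for every $d\in\cD$.

\medskip
Let $\bbg_N$ be either a uniformly random simple graph with these degrees, or the configuration multigraph, obtained by matching the $m$ half-edges uniformly at random. The results hold for both.

\medskip\noindent\textbf{Assumption M.} Given $\bbg_N$, each vertex $i$ has a potential $V_i$ with law $\pi_V$ and each edge $e$ a weight $J_e$ with law $\pi_J$. These \emph{marks} are independent. Both laws are fixed and compactly supported, and $\pi_J$ is not the point mass at $0$.

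\medskip
Both assumptions are in force throughout. Put
\[
\bar d=\sum_ddp(d)\,,\qquad v_+=\max\supp\pi_V\,,\qquad J_*=\max\{|J|:J\in\supp\pi_J\}\,.
\]
A marked multigraph $G$, finite or not, is \emph{admissible} if its degrees are in $\cD$ and its marks are in the supports of their laws. With $\delta_i$ the coordinate vectors, let
\[
H_G=\sum_iV_i\,\delta_i\delta_i^\top+\sum_{e=\{i,j\}}J_e\left(\delta_i\delta_j^\top+\delta_j\delta_i^\top\right).
\]
We write $H=H_{\bbg_N}$, and $\lambda_1(H)$ for its largest eigenvalue. When $V\equiv0$ and $J\equiv1$, $H$ is the adjacency matrix.

\begin{defn}
The ball $B_\ell(o)$ consists of the vertices within distance $\ell$ of $o$, with their degrees and potentials, and of the edges having an end within distance $\ell-1$ of $o$, with their weights. A real function $f(G,o)$ of rooted admissible multigraphs is \emph{local} if, for some $\ell$, it depends only on the isomorphism class of $B_\ell(o)$ and is continuous in the marks. For any function $f$ of rooted graphs, $f_G$ is the vector $(f(G,u):u\in G)$, and $f_N=f_{\bbg_N}$.
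\end{defn}

A \emph{branch} is a random rooted tree in which the vertices have independent degrees with law $dp(d)/\bar d$, and a vertex of degree $d$ has $d-1$ children. Thus the root has one free half-edge. The Galton--Watson tree $(T,o)$ has a root whose degree has law $p$, with an independent branch attached to each of its half-edges. All these trees carry independent marks. Let $P_p$ be the law of $(T,o)$. If $T_{12}$ is obtained by joining the roots $1$ and $2$ of independent branches $T_1$ and $T_2$, then for $F\ge0$,
\begin{equation}\label{eq.mtp}
\E\sum_{x\sim o}F(T,o,x)=\bar d\,\E\, F(T_{12},1,2)=\E\sum_{x\sim o}F(T,x,o)\,.
\end{equation}
In particular, a property that holds a.s.\ at the root holds a.s.\ at every vertex; see \cite{AL}. It also follows that
\[
(\cA_pf)(T,o)=V_o\,f(T,o)+\sum_{x\sim o}J_{ox}\,f(T,x)
\]
defines a bounded self-adjoint operator $\cA=\cA_p$ on $L^2(P_p)$.

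The limiting spectral distribution $\mu_p$ of $H$ is given by $\int g\,d\mu_p=\E[g(H_T)(o,o)]$. Its support $\Sigma$ is called the \emph{bulk}. By Lemma \ref{est.spec} below,
\[
\rho:=\max\Sigma=v_++2J_*\sqrt{\Delta-1}\,.
\]
An \emph{outlier} is a point of $\spec(\cA)\setminus\Sigma$. The following first order result is needed to state the limit law.

\begin{theorem}\label{t.first}
Every outlier is an isolated eigenvalue of $\cA$ of finite multiplicity. Let $I$ be a compact interval, disjoint from $\Sigma$, whose endpoints are not outliers. With probability tending to one, the number of eigenvalues of $H$ in $I$ equals the number of outliers in $I$, both counted with multiplicity.
\end{theorem}

The covariance of the limit is described by two random \emph{moves}. Each consists of marked forests $T^+,T^-$ on a common vertex set, together with a $\sigma$-field.

\begin{itemize}
\item In the \emph{vertex move}, $T^+=T$, and $T^-$ is obtained by resampling the potential of the root. The $\sigma$-field $\cG^{\rm v}$ is generated by the degree and the potential of the root of $T^+$.
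\item In the \emph{edge move}, $T_1,\ldots,T_4$ are independent branches with roots $1,\ldots,4$. We get $T^+$ by adding the edges $12$ and $34$, and $T^-$ by adding $13$ and $24$, the four weights being independent. Let $t$ be uniform on $[0,1]$. Given $t$, declare the edges of $T_1$ and $T_2$ open independently with probability $t$. The $\sigma$-field $\cG^{\rm e}$ is generated by $t$, $J_{12}$, and the open clusters of $1$ and $2$ with their degrees and marks.
\end{itemize}
We abbreviate $H^\pm=H_{T^\pm}$, $f^\pm=f_{T^\pm}$ and $\xi=H^+-H^-$. The matrix $\xi$ is supported on at most four vertices. For an integrable quantity $X=(X^{\rm v},X^{\rm e})$ defined in both moves, put
\[
\cY(X)=\left(\E[X^{\rm v}\mid\cG^{\rm v}]\,,\ \sqrt{\bar d/2}\;\E[X^{\rm e}\mid\cG^{\rm e}]\right).
\]
Let $\cK=L^2(\cG^{\rm v})\oplus L^2(\cG^{\rm e})$. Let $(\bbw(y):y\in\cK)$ be a centred Gaussian family whose covariance is the inner product of $\cK$. For $\psi,\tilde\psi\in L^2(P_p)$, set
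\[
Y(\psi,\tilde\psi)=\cY\left(\la\psi^+,\xi\tilde\psi^-\ra\right).
\]
The main result of the paper is the following.

\begin{theorem}\label{t.main}
Let $\theta$ be an outlier, and $\psi_1,\ldots,\psi_r$ an orthonormal basis of its eigenspace. Then $Y(\psi_a,\psi_b)=Y(\psi_b,\psi_a)\in\cK$. Let $\lambda_{\theta,1}\ge\ldots\ge\lambda_{\theta,r}$ be the $r$ eigenvalues of $H$ nearest to $\theta$.
\begin{enumerate}[(a)]
\item Suppose $r=1$. For $q$ close to $p$, the operator $\cA_q$ has exactly one eigenvalue $\theta(q)$ close to $\theta$, and
\[
\sqrt N\left(\lambda_{\theta,1}-\theta(p_N)\right)\Rightarrow\bbw\left(Y(\psi_1,\psi_1)\right).
\]
\item Suppose $p_N-p=o(N^{-1/2})$. Then $\bigl(\sqrt N(\lambda_{\theta,a}-\theta):1\le a\le r\bigr)$ converges weakly to the ordered eigenvalues of the Gaussian matrix $\bigl(\bbw(Y(\psi_a,\psi_b))\bigr)_{a,b\le r}$.
\end{enumerate}
These convergences hold jointly for any finite set of outliers.
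\end{theorem}

Above the bulk, the eigenfunctions and the variance can be expressed through the cavity equations of \cite{KTW,BST}. Outliers below the bulk are covered by passing to $-H$. For $\theta>\rho$ and a branch $T_1$, let $\gamma(T_1)=(\theta-H_{T_1})^{-1}(1,1)$. Write $\gamma_c$ and $h_c$ for the values of functions $\gamma$ and $h$ on the branch rooted at $c$.

\begin{theorem}\label{t.cavity}
Let $\theta>\rho$. The eigenfunctions $\psi$ of $\cA$ for $\theta$ correspond to the non-zero square integrable functions $h$ of a branch that solve
\begin{equation}\label{eq.cavity}
h_1=\gamma_1\sum_{c}J_{1c}h_c\,,\qquad\text{where}\quad\gamma_1=\Bigl(\theta-V_1-\sum_cJ_{1c}^2\gamma_c\Bigr)^{-1},
\end{equation}
the sums running over the children of the root. The correspondence is
\begin{equation}\label{eq.psi}
\psi(T,o)=\frac{\sum_{x\sim o}J_{ox}h_x}{\theta-V_o-\sum_{x\sim o}J_{ox}^2\gamma_x}\,.
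\end{equation}
In the edge move,
\begin{equation}\label{eq.Psi}
\la\psi^+,\xi\psi^-\ra=\Psi_{12}+\Psi_{34}-\Psi_{13}-\Psi_{24}\,,\qquad
\Psi_{ab}=\frac{2J_{ab}h_ah_b+J_{ab}^2(\gamma_bh_a^2+\gamma_ah_b^2)}{1-J_{ab}^2\gamma_a\gamma_b}\,.
\end{equation}
If $\theta<v_++\Delta J_*$, then $Y(\psi,\psi)\ne0$. This inequality holds for every outlier, unless $p$, $\pi_V$ and the law of $|J|$ are all point masses.
\end{theorem}

For the largest eigenvalue we obtain the following analogue of the F\"uredi--Koml\'os theorem. Put $\theta_1(q)=\sup\spec(\cA_q)$.

\begin{theorem}\label{t.top}
Suppose that $J>0$ a.s., and that $p,\pi_V,\pi_J$ are not all point masses. If $\theta_1(p)\le\rho$, then $\lambda_1(H)\prob\rho$. If $\theta_1(p)>\rho$, then $\theta_1(p)$ is a simple outlier with a normalized eigenfunction $\psi\ge0$, and
\[
\sqrt N\left(\lambda_1(H)-\theta_1(p_N)\right)\Rightarrow N(0,\sigma^2)\,,\qquad 0<\sigma^2=\|Y(\psi,\psi)\|_\cK^2<\infty\,.
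\]
\end{theorem}

The last result concerns eigenvectors.

\begin{theorem}\label{t.vec}
Let $\theta$ be a simple outlier with normalized eigenfunction $\psi$, and let $v$ be a unit eigenvector of $H$ for $\lambda_{\theta,1}$. The signs of $v$ and of the normalized eigenfunctions $\psi_q$ of $\cA_q$ for $\theta(q)$ can be chosen so that the following holds. For every local $f$,
\[
\|v-N^{-1/2}f_N\|\prob\|\psi-f\|_{L^2(P_p)}\,,
\]
and $\la f_N,v\ra-\sqrt N\la f,\psi_{p_N}\ra_{L^2(P_{p_N})}$ converges weakly to a centred Gaussian law. The empirical law of the entries of $\sqrt Nv$ converges in probability to the law of $\psi$ in the $2$-Wasserstein distance.
\end{theorem}

\begin{remark}
Theorem \ref{t.top} covers the entire phase in which the largest eigenvalue leaves the bulk. We make no claim about its fluctuations when $\theta_1(p)\le\rho$. For the adjacency matrix of a regular graph, which the theorem excludes, $\lambda_1(H)=\Delta$ does not fluctuate.
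\end{remark}

\section{Examples and special cases}\label{sec:eg}

\subsection*{The adjacency matrix}
Let $V\equiv0$ and $J\equiv1$, and let $p$ be the law of a non-constant $D$. By \eqref{eq.mtp}, the Rayleigh quotient of the function $f(T,o)=\deg(o)$ is $\E D^2/\E D$. Hence the central limit theorem of Theorem \ref{t.top} holds as soon as
\[
\E D^2/\E D>2\sqrt{\Delta-1}\,.
\]
For instance, it holds when half of the degrees are $3$ and the others are $4$, because $25/7>2\sqrt3$.

\subsection*{The Anderson model}
Let $\cD=\{\Delta\}$, $K=\Delta-1$ and $J\equiv1$. Let $V=wU$, with $w>0$ and $U$ uniform on $[-\frac12,\frac12]$. Then $-\lambda_1(H)$ is the ground state energy of the model of \cite{BST}, and $\rho=2\sqrt K+w/2$.

The number $\theta_1-w/2$ is the top of the spectrum of the operator with potential $w(U-\frac12)$. It is therefore continuous and non-increasing in $w$. Hence there is $w_1$ such that $\theta_1>\rho$ if and only if $w<w_1$. The constant test function gives $\theta_1\ge\Delta$, so that $w_1\ge2(\sqrt K-1)^2$. For $\Delta=3$ this bound is about $0.343$, and the numerical value in \cite{BST} is about $0.36$.

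The threshold is finite. Indeed, for $\theta>\rho$ we have $\gamma_c\le K^{-1/2}$ by \eqref{eq.gammastar} below, so \eqref{eq.cavity} gives
\[
\E|h|\le K\,\E\bigl[(\sqrt K+w/2-V)^{-1}\bigr]\,\E|h|=\frac Kw\log\Bigl(1+\frac w{\sqrt K}\Bigr)\E|h|\,.
\]
This forces $h=0$ for large $w$. For all $0<w<w_1$, the ground state is thus isolated and extended, and its energy has non-degenerate Gaussian fluctuations.

\subsection*{Random signs}
Let $\cD=\{\Delta\}$, $K=\Delta-1$ and $V\equiv0$. Let $J=\pm1$ have mean $b\in(K^{-1/2},1)$. For $\theta>2\sqrt K$, $\gamma$ is the constant in $(0,K^{-1/2})$ with $\theta=\gamma^{-1}+K\gamma$.

Let $h$ solve \eqref{eq.cavity} and put $\bar h=\E h$. If $\bar h=0$, then $\E h^2=K\gamma^2\E h^2$, so $h=0$. Otherwise, taking expectations gives $\gamma=1/(Kb)$. For this $\gamma$ we have $\kappa:=K\gamma^2<1$. Iterating \eqref{eq.cavity} from a constant then gives an $L^2$-bounded martingale, whose limit is a solution. So there is exactly one outlier above the bulk, namely $Kb+1/b$, and it is simple.

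Let $h^t$ be the conditional expectation of $h$ given $t$ and the open cluster of the root, and let $s_t$ be its variance given $t$. By \eqref{eq.cavity}, $s_t=\kappa t\,[(1-b^2)\bar h^2+s_t]$. The normalization $\E\psi^2=1$ reads $\bar h^2=K(1-\kappa)(1-\gamma^2)/\Delta$. By \eqref{eq.Psi},
\[
\E\left[\la\psi^+,\xi\psi^-\ra\mid\cG^{\rm e}\right]=\frac2{1-\gamma^2}\left[J_{12}h_1^th_2^t-b\bar h(h_1^t+h_2^t)+b\bar h^2\right].
\]
Given $t$, the bracket has second moment $(1-b^2)(\bar h^4+2\bar h^2s_t)+s_t^2$. Integrating over $t$, Theorem \ref{t.main} gives
\[
\sqrt N\left(\lambda_1(H)-Kb-\frac1b\right)\Rightarrow N\left(0\,,\ \frac{2K(K-1)}{K+1}\,(1-b^2)\Bigl(1-\frac1{Kb^2}\Bigr)\right).
\]

\section{Estimates}\label{sec:est}

From now on $\bbg_N$ is the configuration multigraph, unless stated otherwise. Multiplying the marks by a constant, we assume that $\|H_G\|\le1$ for all admissible $G$, and that $\|\cA_q\|\le1$ for all $q$. Constants $C,c$ do not depend on $N$ and may change from line to line.

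The first fact is standard; see \cite[Chapter 4]{vdH}. It follows by exploring a ball one half-edge at a time, and from Azuma's inequality for the martingale used in the proof of Lemma \ref{est.clt}. It holds for all degree sequences with values in $\cD$, and also with additional i.i.d.\ marks on the edges.

\begin{fact}\label{f.local}
Fix $\ell$. Uniformly in $i$, the ball $B_\ell(i)$ contains a cycle with probability $O(N^{-1})$, and more than one cycle with probability $O(N^{-2})$. If $f$ is a bounded measurable function of $B_\ell(o)$ and $F=\sum_if(\bbg_N,i)$, then $\E F=N\int f\,dP_{p_N}+O(1)$. Moreover, for every $\vep>0$ there is $c>0$ with $P(|F-\E F|>\vep N)\le2e^{-cN}$.
\end{fact}

The second fact is the bounded degree case of \cite[(1.3), Theorems 2.1 and 3.2]{Jan20}.

\begin{fact}\label{f.simple}
The probability that the multigraph is simple is bounded away from zero for large $N$. The uniform simple graph can be coupled with the multigraph so that, with probability tending to one, they differ by $O_p(1)$ switchings of pairs of edges.
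\end{fact}

Since the simple graph is the multigraph conditioned on being simple, convergence in probability and upper bounds on moments pass from the multigraph to the simple graph.

\begin{lemma}\label{est.spec}
If $G$ is connected and admissible and has at most one cycle, then $\spec(H_G)\subset\Sigma$. Consequently $\supp\mu_q\subset\Sigma$ for all laws $q$ on $\cD$, with equality when $q$ has full support, and $\max\Sigma=v_++2J_*\sqrt{\Delta-1}$. If $\chi$ is continuous and vanishes on $\Sigma$, then for every $\vep>0$ there is $r$ such that $\|\chi(H)\delta_i\|\le\vep$ whenever $B_r(i)$ has at most one cycle.
\end{lemma}

Let $\Ch_k$ be the Chebyshev polynomials. For a smooth function $g=\sum_kc_k\Ch_k$ on $[-1,1]$, put $\|g\|_*=\sum_k(1+k)^4|c_k|$, which is finite. For local $f,\tilde f$, define
\[
Q_N(g;f,\tilde f)=\frac1N\la f_N,g(H)\tilde f_N\ra\,,\qquad \bar Q_q(g;f,\tilde f)=\la f,g(\cA_q)\tilde f\ra_{L^2(P_q)}\,.
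\]
The arguments $f,\tilde f$ are omitted when they are fixed.

\begin{lemma}\label{est.poly}
Given $f,\tilde f$, there is $C$ such that for all smooth $g$ and all laws $q,\tilde q$ on $\cD$,
\begin{align}
\E^{1/2}\left(Q_N(g)-\bar Q_{p_N}(g)\right)^2&\le CN^{-1/2}\|g\|_*\,,\label{eq.mse}\\
\left|\bar Q_q(g)-\bar Q_{\tilde q}(g)\right|&\le C|q-\tilde q|\,\|g\|_*\,,\label{eq.lip}\\
\Bigl|\E\Tr g(H)-N\int g\,d\mu_{p_N}\Bigr|&\le C\|g\|_*\,.\label{eq.trace}
\end{align}
\end{lemma}

For local $f$, let $F=\sum_if(\bbg_N,i)$. In each move put $\nabla F=\sum_u[f(T^+,u)-f(T^-,u)]$. This sum has a bounded number of non-zero terms.

\begin{lemma}\label{est.clt}
For local $f$, we have $N^{-1}\Var F\to\|\cY(\nabla F)\|_\cK^2$, and
\[
N^{-1/2}\Bigl(F-N\int f\,dP_{p_N}\Bigr)\Rightarrow\bbw(\cY(\nabla F))\,.
\]
The weak convergence also holds for the simple graph.
\end{lemma}

The last estimate is deterministic. Let $\varphi,\chi\in C_c^\infty(\bbr)$, with $0\le\chi\le1$ and $\chi=1$ near $\supp\varphi$. For $x\in\supp\varphi$, define the smooth function
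\[
r_x(y)=\frac{1-\chi(y)^2}{x-y}\,.
\]

\begin{lemma}\label{est.switch}
Let $H,\tilde H$ be real symmetric matrices whose difference is supported on $S\times S$. For every index $o$, the norm of $(\varphi(\tilde H)-\varphi(H))\delta_o$ is at most
\[
\|\tilde H-H\|\sum_{a\in S}\Bigl[\sup_x|r_x(H)(a,o)|\sum_{b\in S}\|\varphi(\tilde H)\delta_b\|+\|\varphi'\|_\infty\|\chi(H)\delta_a\|\,\|\chi(H)\delta_o\|\Bigr].
\]
\end{lemma}

\section{Proof of the main results}\label{sec:proof}

\subsection{Proof of Theorem \ref{t.first}}
Fix $\varphi\in C_c^\infty(\bbr\setminus\Sigma)$. Choose $\chi\in C_c^\infty(\bbr\setminus\Sigma)$ as in Lemma \ref{est.switch}, and put $M=\varphi(H)$. By Lemma \ref{est.spec} and \eqref{eq.trace},
\begin{equation}\label{eq.bounded}
\E\Tr M^2+\E\Tr\chi(H)^2=O(1)\,.
\end{equation}
Our aim is to show that the columns of $M$ are almost determined by the neighbourhoods of the corresponding vertices.

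Fix an integer $L$. Up to null sets, partition the supports of $\pi_V$ and $\pi_J$ into finitely many cells of positive measure and diameter at most $\delta$. If $B_L(i)$ is a tree, the \emph{type} of $i$ is the isomorphism class of this ball with each mark replaced by its cell. There are finitely many types $\tau$, and each has a probability $\pi_\tau>0$ under $P_p$.

Choosing a point in each cell turns $\tau$ into a marked tree with root $\varnothing$ and matrix $H_\tau$. We take $\delta=\delta(L)\le1/L$ so small that, whenever $\alpha$ is an isomorphism from $\tau$ onto $B_L(o)$,
\begin{equation}\label{eq.delta}
\left|\Ch_k(H)(\alpha u,o)-\Ch_k(H_\tau)(u,\varnothing)\right|\le1/L\,,\qquad u\in\tau,\ k\le L\,.
\end{equation}
Let $I_\tau$ be the set of vertices of type $\tau$. Let $\Pi_L$ be the orthogonal projection of $\bbr^N$ onto the span of the indicators of the sets $I_\tau$.

\begin{lemma}\label{l.local}
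For every $\vep>0$,
\[
\lim_{L\to\infty}\limsup_{N\to\infty}P\left(\|M(I-\Pi_L)\|_\HS>\vep\right)=0\,.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to pairs of balls.} We have
\[
\|M(I-\Pi_L)\|_\HS^2=\sum_{i\text{ without type}}\|M\delta_i\|^2+\sum_\tau\frac1{2|I_\tau|}\sum_{o,o'\in I_\tau}\|M\delta_o-M\delta_{o'}\|^2\,.
\]
The first sum has expectation $o(1)$, by Fact \ref{f.local} and the last claim of Lemma \ref{est.spec}. Outside an event of exponentially small probability,
\begin{equation}\label{eq.sizes}
N\pi_\tau/2\le|I_\tau|\le2N\pi_\tau\quad\text{for all }\tau\,.
\end{equation}
On this event, the pairs $o,o'$ whose balls intersect contribute at most $C_LN^{-1}\Tr M^2$.

Consider triples $(G,\alpha,\alpha')$, where $G$ is a marked matching of the half-edges, and $\alpha,\alpha'$ are isomorphisms from $\tau$ onto two disjoint balls $B_L(o)$ and $B_L(o')$. For a function $X$ of such triples, write
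\[
\int X=\sum_\tau\frac1{N\pi_\tau|\Aut\tau|^2}\,\E\sum_{\alpha,\alpha'}X(\bbg_N,\alpha,\alpha')\,.
\]
It suffices to prove that
\begin{equation}\label{eq.goal}
\lim_{L\to\infty}\limsup_{N\to\infty}\int\|M\delta_o-M\delta_{o'}\|^2=0\,.
\end{equation}

\emph{Step 2: a negligible quantity.} Let $U$ be the union of the two balls, and set
\[
\cE=\int\sum_{a\in U}\|\chi(H)\delta_a\|^2\,\|\chi(H)\delta_o\|^2\,.
\]
We claim that $\cE\to0$ for fixed $L$. Given $\vep>0$, take $r$ from Lemma \ref{est.spec}. If neither $B_{L+r}(o)$ nor $B_{L+r}(o')$ has more than one cycle, then $\|\chi(H)\delta_a\|\le\vep$ on $U$. Such pairs contribute at most $C_L\vep^2\,\E\Tr\chi(H)^2$. By Fact \ref{f.local}, the expected number of the other pairs is $O(1)$, and each contributes $O(N^{-1})$. The claim follows from \eqref{eq.bounded}.

\emph{Step 3: exchanging the balls.} Fix $1\le R<L$. We define several involutions of the set of triples of type $\tau$.

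Let $j=\{u,u_1\}$ be an edge of $\tau$, with $u$ at depth $R$ and $u_1$ at depth $R+1$. The involution $j$ replaces the edges $\{\alpha u,\alpha u_1\}$ and $\{\alpha'u,\alpha'u_1\}$ by $\{\alpha'u,\alpha u_1\}$ and $\{\alpha u,\alpha'u_1\}$. Each weight stays with the deeper endpoint. It also exchanges $\alpha$ and $\alpha'$ on $u_1$ and its descendants. One more involution, labelled $0$, exchanges the corresponding marks of the two balls up to depth $R$.

These involutions commute and leave $o$ fixed. They preserve $\int$, because the matching is uniform and the marks are i.i.d. Their composition changes $H$ into $\varsigma H\varsigma$, where the permutation matrix $\varsigma$ exchanges $\alpha u$ and $\alpha'u$ for all $u$ of depth at most $R$. Hence it changes $M\delta_o$ into $\varsigma M\delta_{o'}$.

For a map $X$ from a discrete cube $\{-1,1\}^n$ to a Hilbert space, Enflo's inequality \cite{Enf} states that
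\[
\sum_\omega\|X(\omega)-X(-\omega)\|^2\le\sum_{j=1}^n\sum_\omega\|X(\omega)-X(\omega^j)\|^2\,,
\]
where $\omega^j$ is $\omega$ with its $j$-th sign changed. It is immediate from the Walsh expansion. Let $M^j$ be the value of $M$ after the involution $j$. Applying the inequality along the orbits of the involutions gives
\[
\int\|M\delta_o-\varsigma M\delta_{o'}\|^2\le\int\sum_j\|(M^j-M)\delta_o\|^2\,.
\]
Since $M=\chi(H)\varphi(H)\chi(H)$,
\[
\|\varsigma M\delta_{o'}-M\delta_{o'}\|^2\le4\sum_{a\in U}M(a,o')^2\le C\sum_{a\in U}\|\chi(H)\delta_a\|^2\|\chi(H)\delta_{o'}\|^2\,.
\]
Therefore,
\begin{equation}\label{eq.enflo}
\int\|M\delta_o-M\delta_{o'}\|^2\le2\int\sum_j\|(M^j-M)\delta_o\|^2+C\cE\,.
\end{equation}

\emph{Step 4: the effect of one involution.} The functions $r_x$ are bounded in $C^2[-1,1]$, uniformly in $x$. So $r_x=\sum_kc_k(x)\Ch_k$, with $|c_k(x)|\le b_k$ and $\sum_kb_k<\infty$. Put
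\[
\beta_R=\sum_{k\ge R}b_k\,,\qquad\eta_L=\beta_{L+1}+\frac{1+\beta_0}L\,,\qquad w(a,o)=\sum_{k\ge R}b_k|\Ch_k(H)(a,o)|\,.
\]
As $\|\Ch_k(H)\|\le1$, Minkowski's inequality gives
\begin{equation}\label{eq.wsum}
\sum_ow(a,o)^2\le\beta_R^2\quad\text{for every vertex }a\,.
\end{equation}

Let $j\neq0$, and put $S_j=\alpha j\cup\alpha'j$ and
\[
\bar w(j)=\sum_{u\in j}\sum_{k=R}^Lb_k|\Ch_k(H_\tau)(u,\varnothing)|\,.
\]
The vector $\Ch_k(H)\delta_o$ is supported within distance $k$ of $o$. Together with \eqref{eq.delta}, this gives
\[
\sum_{a\in S_j}\sup_x|r_x(H)(a,o)|\le\bar w(j)+4\eta_L\,,\qquad\bar w(j)\le\sum_{a\in\alpha j}w(a,o)+2\eta_L\,.
\]
By the first inequality and Lemma \ref{est.switch},
\[
\int\sum_{j\ne0}\|(M^j-M)\delta_o\|^2\le C\int\sum_{j\ne0}\left(\bar w(j)^2+\eta_L^2\right)\sum_{b\in S_j}\|M^j\delta_b\|^2+C_L\cE\,.
\]
The involution $j$ preserves $\int$, $\tau$ and $S_j$, so $M^j$ may be replaced by $M$ on the right. By the symmetry between $\alpha$ and $\alpha'$, the set $S_j$ may then be replaced by $\alpha j$, at the cost of a factor $2$. The integrand no longer depends on $\alpha'$, and we sum over $\alpha'$ using \eqref{eq.sizes}. By the second inequality, the first term on the right is at most
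\[
C\,\E\sum_o\sum_{\{a,a'\}}\left(w(a,o)^2+w(a',o)^2+\eta_L^2\right)\left(\|M\delta_a\|^2+\|M\delta_{a'}\|^2\right)+o(1)\,.
\]
Here $\{a,a'\}$ runs over the edges between the spheres of radii $R$ and $R+1$ about $o$. Summing first over $o$ and using \eqref{eq.wsum}, we bound this by $(C\beta_R^2+C_R\eta_L^2)\,\E\Tr M^2+o(1)$.

The involution $0$ changes $H$ by a matrix of norm at most $C/L$, supported on at most $C_R$ vertices. The same argument, now using only $|r_x(H)(a,o)|\le\beta_0$, bounds its contribution by $C_RL^{-2}\,\E\Tr M^2+C_L\cE+o(1)$.

Combining these bounds with \eqref{eq.bounded}, \eqref{eq.enflo} and Step 2,
\[
\limsup_{N\to\infty}\int\|M\delta_o-M\delta_{o'}\|^2\le C\beta_R^2+C_R\eta_L^2\,,
\]
where $C$ does not depend on $R$ or $L$, and $C_R$ does not depend on $L$. Letting $L\to\infty$ and then $R\to\infty$ proves \eqref{eq.goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.first}]
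Let $\cP_L$ be the orthogonal projection of $L^2(P_p)$ onto the span of the indicators of the types. Local functions are dense and uniformly continuous in the marks, so $\cP_L\to I$ strongly. Approximating $\varphi^2$ uniformly by polynomials and using Fact \ref{f.local},
\[
\|M\Pi_L\|_\HS^2=\sum_\tau\frac{\la{\bf1}_{I_\tau},\varphi^2(H){\bf1}_{I_\tau}\ra}{|I_\tau|}\prob\sum_\tau\frac{\|\varphi(\cA){\bf1}_\tau\|^2}{\pi_\tau}=\|\varphi(\cA)\cP_L\|_\HS^2\,.
\]
By \eqref{eq.bounded}, the limit is bounded uniformly in $L$. Hence $\varphi(\cA)$ is Hilbert--Schmidt, and $\|\varphi(\cA)\cP_L\|_\HS\to\|\varphi(\cA)\|_\HS$. Lemma \ref{l.local} now yields
\begin{equation}\label{eq.trconv}
\Tr\varphi(H)^2\prob\Tr\varphi(\cA)^2<\infty\,,\qquad\varphi\in C_c^\infty(\bbr\setminus\Sigma)\,.
\end{equation}
Finiteness shows that the spectrum of $\cA$ is discrete outside $\Sigma$. The claim about $I$ follows by bounding its indicator above and below by functions $\varphi^2$ that agree with it on $\spec(\cA)$.
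\end{proof}

We record a consequence of \eqref{eq.trconv}:
\begin{equation}\label{eq.cont}
\lim_{q\to p}\Tr\varphi(\cA_q)^2=\Tr\varphi(\cA_p)^2\,,\qquad\varphi\in C_c^\infty(\bbr\setminus\Sigma)\,.
\end{equation}
To see it, let $q_n\to p$, all with full support. By \eqref{eq.trconv} for $q_n$, choose a degree sequence of length at least $n$, with empirical law within $1/n$ of $q_n$, for which $\Tr\varphi(H)^2$ is within $1/n$ of $\Tr\varphi(\cA_{q_n})^2$ with probability at least $1-1/n$. Then apply \eqref{eq.trconv} for $p$ along these sequences.

\subsection{Proof of Theorem \ref{t.main}}
The proof has three steps.
\begin{enumerate}
\item A central limit theorem for $Q_N(g)$ is proved for all smooth $g$, in Lemma \ref{l.smooth}.
\item Its covariance is identified for one particular $g$, in Lemma \ref{l.ident}.
\item The eigenvalues near $\theta$ are written exactly in terms of two $r\times r$ matrices of quadratic forms.
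\end{enumerate}

For a polynomial $g$, the quantity $F_g=\la f_N,g(H)\tilde f_N\ra$ is the sum of a local function over the vertices. By Lemma \ref{est.clt} and \eqref{eq.mse},
\[
\|\cY(\nabla F_g)\|_\cK\le C\|g\|_*\,.
\]
Hence $g\mapsto\cY(\nabla F_g)$ extends by continuity to a linear map $g\mapsto Y_g(f,\tilde f)\in\cK$ on smooth functions. It is symmetric in $f$ and $\tilde f$.

\begin{lemma}\label{l.smooth}
For both random graphs, and jointly for finitely many smooth $g$ and local $f,\tilde f$,
\[
\sqrt N\left(Q_N(g;f,\tilde f)-\bar Q_{p_N}(g;f,\tilde f)\right)\Rightarrow\bbw\left(Y_g(f,\tilde f)\right).
\]
\end{lemma}

\begin{proof}
For polynomials this follows from Lemma \ref{est.clt} and the Cram\'er--Wold device. In general, replace $g$ by a partial sum $g_n$ of its Chebyshev series. By \eqref{eq.mse} and Fact \ref{f.simple}, both sides change by at most $C\|g-g_n\|_*$ in $L^2$, uniformly in large $N$. This tends to zero as $n\to\infty$.
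\end{proof}

Fix an outlier $\theta$, and let $P_\theta$ be the projection onto its eigenspace. Choose $\vep>0$ such that $[\theta-3\vep,\theta+3\vep]$ meets $\Sigma\cup\spec(\cA)$ only at $\theta$. Choose a smooth $\varphi$ with values in $[0,1]$, equal to $1$ on $[\theta-\vep,\theta+\vep]$ and supported in $(\theta-2\vep,\theta+2\vep)$. Put $g_\theta(x)=(x-\theta)\varphi(x)$. Then
\[
\varphi(\cA)=P_\theta\,,\qquad g_\theta(\cA)=0\,.
\]
The image under $P_\theta$ of the local functions is a dense subspace of a finite dimensional space. So every eigenfunction for $\theta$ equals $P_\theta f$ for some local $f$.

\begin{lemma}\label{l.ident}
Let $f,\tilde f$ be local, $\psi=P_\theta f$ and $\tilde\psi=P_\theta\tilde f$. Then $Y_{g_\theta}(f,\tilde f)=Y(\psi,\tilde\psi)$. Moreover, in each move, $\psi^+-\psi^-$ is a.s.\ square summable.
\end{lemma}

\begin{proof}
Let $S$ be $\{o\}$ in the vertex move and $\{1,2,3,4\}$ in the edge move. Repeated use of \eqref{eq.mtp} gives, for $\phi\in L^2(P_p)$,
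\begin{equation}\label{eq.near}
\E\sum_{u:\,{\rm dist}(u,S)\le\ell}\phi^\pm(u)^2\le C_\ell\|\phi\|^2\,.
\end{equation}
The vector $f^+-f^-$ is bounded and supported within a fixed distance of $S$.

For smooth $g$, the divided difference $g^{[1]}(x,y)=(g(x)-g(y))/(x-y)$ is smooth. Expand it as $\sum_{k,l}c_{kl}(g)\Ch_k(x)\Ch_l(y)$. The map $g\mapsto(c_{kl}(g))$ is continuous from $C^\infty[-1,1]$ to $\ell^1$.

Let $g$ be a polynomial. Then $g(H^\pm)f^\pm=(g(\cA)f)^\pm$, and
\begin{equation}\label{eq.doi}
g(H^+)-g(H^-)=\sum_{k,l}c_{kl}(g)\,\Ch_k(H^+)\,\xi\,\Ch_l(H^-)\,,
\end{equation}
as one checks on monomials. Changing $\tilde f$, the operator and $f$ one at a time, we get
\begin{align*}
\nabla F_g={}&\la(g(\cA)f)^+,\tilde f^+-\tilde f^-\ra+\la f^+-f^-,(g(\cA)\tilde f)^-\ra\\
&+\sum_{k,l}c_{kl}(g)\,\la(\Ch_k(\cA)f)^+,\xi(\Ch_l(\cA)\tilde f)^-\ra\,.
\end{align*}
By \eqref{eq.near}, the right side is defined for smooth $g$ and is continuous from $C^\infty[-1,1]$ to $L^1$. Chebyshev partial sums converge in $C^\infty[-1,1]$. Hence, for every smooth $g$, applying $\cY$ to the right side gives $Y_g(f,\tilde f)$.

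Take $g=g_\theta$. The first two terms vanish. On $\spec(\cA)^2$, the function $g_\theta^{[1]}$ is the indicator of the point $(\theta,\theta)$. By the spectral theorem,
\[
\sum_{k,l}c_{kl}(g_\theta)\,\Ch_k(\cA)f\otimes\Ch_l(\cA)\tilde f=\psi\otimes\tilde\psi\,,
\]
and the series converges in trace norm. The map $(\phi,\tilde\phi)\mapsto\la\phi^+,\xi\tilde\phi^-\ra\in L^1$ is bounded and bilinear, so it extends continuously to trace class tensors. Thus the third term equals $\la\psi^+,\xi\tilde\psi^-\ra$, which proves the first claim.

For a polynomial $g$, \eqref{eq.doi} also gives
\[
(g(\cA)f)^+-(g(\cA)f)^-=g(H^+)(f^+-f^-)+\sum_{k,l}c_{kl}(g)\,\Ch_k(H^+)\,\xi\,(\Ch_l(\cA)f)^-\,.
\]
By \eqref{eq.near}, the expected squared $\ell^2$-norm of this vector is at most $C(\|g\|_\infty+\sum|c_{kl}(g)|)^2$. Let $g$ tend to $\varphi$. Fatou's lemma gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
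Choose local $f_1,\ldots,f_r$ with $P_\theta f_a=\psi_a$. Lemma \ref{l.ident} shows that $Y(\psi_a,\psi_b)$ is symmetric and belongs to $\cK$. Define $r\times r$ matrices by
\[
B_N(a,b)=Q_N(\varphi;f_a,f_b)\,,\qquad D_N(a,b)=Q_N(g_\theta;f_a,f_b)\,,
\]
and define $\bar B_N,\bar D_N$ in the same way from $\bar Q_{p_N}$. By \eqref{eq.lip},
\begin{equation}\label{eq.bars}
\bar B_N=I+O(|p_N-p|)\,,\qquad\bar D_N=O(|p_N-p|)\,.
\end{equation}
By Lemmas \ref{l.smooth} and \ref{l.ident},
\begin{equation}\label{eq.BD}
B_N-\bar B_N=O_p(N^{-1/2})\,,\qquad\sqrt N\,(D_N-\bar D_N)\Rightarrow\bigl(\bbw(Y(\psi_a,\psi_b))\bigr)_{a,b}\,.
\end{equation}

By Theorem \ref{t.first}, with probability tending to one, $H$ has exactly $r$ eigenvalues in $[\theta-2\vep,\theta+2\vep]$, and $\varphi=1$ at all of them. Work on this event. Let $v_1,\ldots,v_r$ be corresponding orthonormal eigenvectors. Let $\Lambda$ be the diagonal matrix with entries $\lambda_{\theta,a}-\theta$, and let $X(a,b)=N^{-1/2}\la v_a,(f_b)_N\ra$. Then
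\[
B_N=X^\top X\,,\qquad D_N=X^\top\Lambda X\,.
\]
Since $B_N\prob I$, the matrix $XB_N^{-1/2}$ is defined and orthogonal with probability tending to one. The numbers $\lambda_{\theta,a}-\theta$ are then exactly the eigenvalues of $B_N^{-1/2}D_NB_N^{-1/2}$. Part (b) follows from \eqref{eq.bars} and \eqref{eq.BD}.

Now let $r=1$. By \eqref{eq.cont}, for $q$ close to $p$, the operator $\cA_q$ has exactly one eigenvalue $\theta(q)$ in $[\theta-2\vep,\theta+2\vep]$, and $\theta(q)\to\theta$ as $q\to p$. Hence $\theta(p_N)-\theta=\bar D_N/\bar B_N$ for large $N$, and
\[
\lambda_{\theta,1}-\theta(p_N)=\frac{D_N-\bar D_N}{B_N}-\frac{\bar D_N(B_N-\bar B_N)}{B_N\bar B_N}\,.
\]
The last term is $o_p(N^{-1/2})$, which proves (a). The joint convergence comes from that in Lemma \ref{l.smooth}.
\end{proof}

\subsection{Proof of Theorem \ref{t.cavity}}
A branch is part of an admissible tree, so $H_{T_1}\le\rho$ and $\gamma>0$. The formula for $\gamma_1$ in \eqref{eq.cavity} is the Schur complement formula. For the same reason, the denominator in \eqref{eq.psi} is at least $\theta-\rho$.

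Put $K=\Delta-1$, and let $\gamma_*$ be the smaller fixed point of
\[
\Gamma(z)=(\theta-v_+-KJ_*^2z)^{-1}\,.
\]
The iterates of $\Gamma$ from any point of $[0,\gamma_*]$ converge to $\gamma_*$. Induction on the depth of a truncated branch, followed by a limit, gives
\begin{equation}\label{eq.gammastar}
0<J_*\gamma\le J_*\gamma_*<K^{-1/2}<1\,.
\end{equation}
With $s=J_*\gamma_*$ we have $\theta-v_+=J_*(s^{-1}+Ks)$. The right side decreases in $s$ on $(0,K^{-1/2})$ and equals $\Delta J_*$ at $s=1/K$. Therefore,
\begin{equation}\label{eq.expand}
KJ_*\gamma_*>1\quad\text{if}\quad\theta<v_++\Delta J_*\,.
\end{equation}

\emph{The cavity equations.} Let $\psi$ be an eigenfunction. In the edge move, $H^\pm\psi^\pm=\theta\psi^\pm$ pointwise. Restricting to $T_1$ and subtracting,
\[
(\theta-H_{T_1})(\psi^+-\psi^-)|_{T_1}=\left(J_{12}\psi^+(2)-J_{13}\psi^-(3)\right)\delta_1\,.
\]
By Lemma \ref{l.ident}, $\psi^+-\psi^-$ is square summable, so we may apply the resolvent. This gives
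\[
\psi^+(1)-\gamma_1J_{12}\psi^+(2)=\psi^-(1)-\gamma_1J_{13}\psi^-(3)\,.
\]
The left side is a function of $(T_1,T_2,J_{12})$ and the right side of $(T_1,T_3,J_{13})$. By independence, both equal a function $h(T_1)$, which is square integrable by \eqref{eq.near}. Thus a.s., for every ordered pair $u,u'$ of neighbours,
\begin{equation}\label{eq.edge}
\psi(u)=h_u+\gamma_uJ_{uu'}\psi(u')\,,
\end{equation}
where $h_u,\gamma_u$ refer to the branch at $u$ that does not contain $u'$. Inserting \eqref{eq.edge} for all neighbours of the root in the eigenvalue equation gives \eqref{eq.psi}. In particular $h\ne0$. Inserting it for the children of $1$ in $T_{12}$ gives \eqref{eq.cavity}.

Conversely, let $h\ne0$ solve \eqref{eq.cavity}, and define $\psi$ by \eqref{eq.psi}. On $T_{12}$ we get
\[
\psi(1)=\frac{h_1+\gamma_1J_{12}h_2}{1-J_{12}^2\gamma_1\gamma_2}\,,
\]
and symmetrically for $\psi(2)$. This implies \eqref{eq.edge}, and so $\psi\ne0$. Together, \eqref{eq.edge} and \eqref{eq.psi} give $\cA\psi=\theta\psi$.

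For \eqref{eq.Psi}, restrict all vectors to $\{1,2,3,4\}$. Let $X^\pm$ be the $4\times4$ matrices of the added edges, and regard $\gamma$ as a diagonal matrix. Then $\xi=X^+-X^-$ and $\psi^\pm=h+\gamma X^\pm\psi^\pm$. Hence
\[
\la\psi^+,\xi\psi^-\ra=\la X^+\psi^+,h+\gamma X^-\psi^-\ra-\la h+\gamma X^+\psi^+,X^-\psi^-\ra=\la h,X^+\psi^+\ra-\la h,X^-\psi^-\ra\,.
\]
Substituting the formula for $\psi(1)$ and its analogues gives \eqref{eq.Psi}.

\emph{Non-degeneracy.} Let $\theta<v_++\Delta J_*$, and suppose that $Y(\psi,\psi)=0$. Test the edge component against a bounded function of $J_{12}$ and of finitely many generations of $T_1,T_2$, on the event that all edges in those generations are open. Letting $t\to1$, we find that
\[
\E\left[\la\psi^+,\xi\psi^-\ra\mid J_{12},T_1,T_2\right]=0\,.
\]
Write $\Psi_{12}=\Psi(J_{12};z_1,z_2)$, where $z_a=(\gamma_a,h_a)$, and let $\mathcal S$ be the support of the law of $z_1$. By \eqref{eq.Psi}, there is a function $u$ with $\Psi(J_{12};z_1,z_2)=u(z_1)+u(z_2)$ a.s. So the alternating sum of $\Psi(J;\cdot,\cdot)$ over the corners of a rectangle vanishes almost everywhere. By continuity it vanishes on the supports. In particular,
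\begin{equation}\label{eq.additive}
\Psi(J;z,z)+\Psi(J;\tilde z,\tilde z)=2\Psi(J;z,\tilde z)\,,\qquad J\in\supp\pi_J,\ z,\tilde z\in\mathcal S\,.
\end{equation}

Take $J\in\supp\pi_J$ with $|J|=J_*$. By \eqref{eq.cavity} and the independence of the children, $\mathcal S$ is invariant under
\[
(\gamma,h)\mapsto\left(\Gamma(\gamma),\ KJ\,\Gamma(\gamma)\,h\right).
\]
Iterate this map from a point with $h\ne0$. By \eqref{eq.expand}, we obtain points $(\gamma^{(n)},h^{(n)})\in\mathcal S$ with $\gamma^{(n)}\to\gamma_*$ and $|h^{(n)}|\to\infty$. Use them as $z$ in \eqref{eq.additive}, with $\tilde z=(\tilde\gamma,\tilde h)$ fixed, and divide by $(h^{(n)})^2$. In the limit,
\[
\frac{2J}{1-J\gamma_*}=\frac{2J^2\tilde\gamma}{1-J^2\gamma_*\tilde\gamma}\,.
\]
This says that $J\tilde\gamma=1$, which contradicts \eqref{eq.gammastar}.

\emph{The strict inequality.} Let $\|\psi\|=1$. By \eqref{eq.mtp},
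\[
\theta\le\E\Bigl[\Bigl(V_o+\sum_{x\sim o}|J_{ox}|\Bigr)\psi(o)^2\Bigr]-\frac12\,\E\sum_{x\sim o}|J_{ox}|\bigl(|\psi(o)|-|\psi(x)|\bigr)^2\,.
\]
Suppose that $\theta\ge v_++\Delta J_*$. Then a.s.\ every vertex with $\psi\neq0$ has degree $\Delta$ and potential $v_+$, its edges have weights of modulus $J_*$, and $\psi\ne0$ at its neighbours. So with positive probability the whole infinite tree has these degrees and marks. This happens only if $p$, $\pi_V$ and the law of $|J|$ are point masses. \qed

\subsection{Proof of Theorem \ref{t.top}}
The empirical spectral distribution of $H$ converges to $\mu_p$, by Fact \ref{f.local}. With Theorem \ref{t.first}, this gives $\lambda_1(H)\prob\max(\rho,\theta_1(p))$.

Let $\theta=\theta_1(p)>\rho$, and let $\psi$ be an eigenfunction. As $J>0$, we have $\la|\psi|,\cA|\psi|\ra\ge\la\psi,\cA\psi\ra$. So $|\psi|$, and with it the positive and negative parts of $\psi$, lie in the eigenspace. By the eigenvalue equation, a non-negative eigenfunction that vanishes at one vertex of a tree vanishes on that tree.

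Suppose that two non-negative eigenfunctions have disjoint supports, and let $h,\tilde h$ be the corresponding solutions of \eqref{eq.cavity}. By independence, the event $\{h(T_1)\ne0,\ \tilde h(T_2)\ne0\}$ has positive probability. On it, \eqref{eq.edge} shows that neither eigenfunction vanishes identically on $T_{12}$. Both are then positive there, a contradiction.

Hence every eigenfunction has one sign, and no two eigenfunctions are orthogonal. So $\theta$ is simple. By \eqref{eq.cont}, $\theta(q)=\theta_1(q)$ for $q$ close to $p$. By Theorem \ref{t.first}, $\lambda_{\theta,1}=\lambda_1(H)$ with probability tending to one. Theorems \ref{t.main} and \ref{t.cavity} complete the proof. \qed

\subsection{Proof of Theorem \ref{t.vec}}
Take a local $f_1$ with $P_\theta f_1=\psi$. Fix the signs by requiring $\la(f_1)_N,v\ra\ge0$ and $\la f_1,\psi_q\ra\ge0$. With probability tending to one $\varphi(H)=vv^\top$, and then
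\[
N^{-1/2}\la f_N,v\ra=\frac{Q_N(\varphi;f,f_1)}{Q_N(\varphi;f_1,f_1)^{1/2}}\,.
\]
The same formula with $\bar Q_q$ gives $\la f,\psi_q\ra$ for $q$ close to $p$. The denominators tend to $1$. The Gaussian limit follows from Lemma \ref{l.smooth} and the delta method.

By \eqref{eq.lip}, we also have $N^{-1/2}\la f_N,v\ra\prob\la f,\psi\ra$. Since $N^{-1}\|f_N\|^2\prob\|f\|^2$, the first claim follows on expanding the square. For the last claim, take $f$ close to $\psi$ in $L^2(P_p)$, and apply Fact \ref{f.local} to the empirical law of the entries of $f_N$. \qed

\section{Appendix}\label{sec:app}

This section contains the proofs of the lemmas of Section \ref{sec:est}.

\begin{proof}[Proof of Lemma \ref{est.spec}]
Let $\chi\ge0$ be continuous and vanish on $\Sigma$. By polynomial approximation, $\chi(H_T)(o,o)$ is a uniform limit of local functions of $(T,o)$. It is non-negative and has mean zero under $P_p$. Every ball of an admissible tree is approximated, with positive probability, by the corresponding ball under $P_p$. Hence $\chi(H_T)(o,o)=0$ for every admissible rooted tree, and so $\spec(H_T)\subset\Sigma$. This gives the claims about $\supp\mu_q$, the equality following on exchanging the roles of $p$ and $q$.

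Suppose that $G$ has one cycle. Its universal cover $\tilde G$ is an admissible tree, made of a two-sided sequence of fundamental domains, with consecutive ones joined by an edge. Lift a finitely supported vector $u$ on $G$ to $n$ consecutive domains, and call the result $u_n$. Then
\[
\|u_n\|^2=n\|u\|^2\,,\qquad\|(H_{\tilde G}-x)u_n\|^2=n\|(H_G-x)u\|^2+O(1)\,.
\]
Weyl's criterion gives $\spec(H_G)\subset\spec(H_{\tilde G})\subset\Sigma$.

On a rooted tree, use $2|u_xu_y|\le u_x^2/\sqrt{\Delta-1}+u_y^2\sqrt{\Delta-1}$ for each parent $x$ and child $y$. This gives $H_T\le v_++2J_*\sqrt{\Delta-1}$. The bound is attained on the $\Delta$-regular tree with constant extremal marks.

For the last claim, choose a polynomial $g$ within $\vep^2/2$ of $\chi^2$ on $[-1,1]$, and let $r$ exceed its degree. If $B_r(i)$ has at most one cycle, attach trees to its free half-edges to get an admissible graph $G$ with at most one cycle. Then $g(H)(i,i)=g(H_G)(i,i)\le\vep^2/2$. Hence $\|\chi(H)\delta_i\|^2\le\vep^2$.
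\end{proof}

The next proof follows the interpolation argument of \cite{CGTV}, with the degree frequencies as additional variables. It uses Markov's inequality in several dimensions \cite{Wil}.

\begin{fact}\label{f.markov}
For every compact convex set $\Omega$ in a Euclidean space there is $C_\Omega$ such that each polynomial $P$ of degree at most $n$ is Lipschitz on $\Omega$ with constant $C_\Omega n^2\sup_\Omega|P|$.
\end{fact}

\begin{proof}[Proof of Lemma \ref{est.poly}]
By linearity and the triangle inequality, it suffices to treat a polynomial $g$ of degree at most $k\ge1$ with $|g|\le1$ on $[-1,1]$, and to prove the three bounds with $k^4$ in place of $\|g\|_*$.

Let $X$ be either $\la f_N,g(H)\tilde f_N\ra$ or $\Tr g(H)$, so that $|X|\le Cm$. Let $n_d$ be the number of vertices of degree $d$. Put $x=1/m$ and $y_d=n_d/m$. The vector $y$ lies in the simplex $\mathcal S=\{y\ge0:\sum_ddy_d=1\}$.

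The variable $X$ is a sum over walks of length at most $k$. The contribution of a walk is determined by its marks and by balls of fixed radius about its ends. Hence, for $j=1,2$, we can write $X^j$ as a sum over \emph{patterns}. A pattern is a set of vertices, together with a partial matching of their half-edges, that has at most $L=Ck$ edges and at most $j$ components. Its term is the indicator that it occurs in $\bbg_N$, multiplied by a function of its marks.

A pattern with $e$ edges occurs with probability $\prod_{i=1}^e(m-2i+1)^{-1}$. If it has $v_d$ vertices of degree $d$, then its number of copies is a constant multiple of $\prod_d\prod_{0\le i<v_d}(n_d-i)$. Also $v:=\sum_dv_d\le e+j$. Summing over isomorphism classes $\beta$ of patterns, for $m>2L$,
\[
\E\,(X/m)^j=\sum_\beta c_\beta\,x^{e+j-v}\,\frac{\prod_d\prod_{0\le i<v_d}(y_d-ix)}{\prod_{i=1}^e(1-(2i-1)x)}=\frac{P_j(x,y)}{D(x)}\,.
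\]
Here $c_\beta$ does not depend on the degree sequence, $D(x)=\prod_{i=1}^L(1-(2i-1)x)$, and $P_j$ is a polynomial of degree at most $L+2$.

Write $|y|=\sum_dy_d$ and $q=y/|y|$. Let $a(y)$ be $|y|\bar Q_q(g)$ or $|y|\int g\,d\mu_q$, according to the choice of $X$. Letting $m\to\infty$ and using Fact \ref{f.local}, we get $P_j(0,y)=a(y)^j$ on $\mathcal S$. In particular $a$ is a polynomial of degree at most $L+2$, and $|a|\le C$ on $\mathcal S$. Fact \ref{f.markov} now gives \eqref{eq.lip}.

For $j=1,2$ we have $\E\,(X/m-a(y))^j=P(x,y)/D(x)$, where $P$ is a polynomial of degree at most $3L+4$ with $P(0,y)=0$ on $\mathcal S$. Moreover $|P|\le C_0$ at every point $(x,y)$ that comes from a degree sequence with $m>2L$, with $C_0$ independent of $k$.

Let $m_0$ be twice the least common multiple of $\cD$, and let $m_1\ge3L^2$ be a multiple of $m_0$. Consider the degree sequences with $m\ge m_1$ in which every $dn_d$ is a multiple of $m_0$. Their points $(m_1x,y)$ are $C/m_1$-dense in $\Omega=[0,1]\times\mathcal S$. Let $\|P\|$ be the supremum of $|P(u/m_1,y)|$ over $(u,y)\in\Omega$. By Fact \ref{f.markov},
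\[
\|P\|\le C_0+CL^2\|P\|/m_1\,.
\]
Choosing $m_1$ of order $L^2$, with a large enough constant, gives $\|P\|\le2C_0$. A second use of Fact \ref{f.markov} shows that, for $m\ge m_1$ and all $y\in\mathcal S$,
\[
|P(1/m,y)|=|P(1/m,y)-P(0,y)|\le CL^2m_1/m\le Ck^4/m\,.
\]
Also $D(1/m)\ge1-L^2/m\ge1/2$. Hence
\[
\left|\E\,(X/m-a(y))^j\right|\le Ck^4/m\,.
\]
For $m<m_1$ this bound is trivial. As $N\le m\le\Delta N$, the case $j=2$ gives \eqref{eq.mse}, and the case $j=1$ gives \eqref{eq.trace}.
\end{proof}

Asymptotic normality of local statistics of the configuration model is due to Barbour and R\"ollin \cite{BR}; a martingale argument with switchings appears in \cite{AY}. We give a proof because we need the marks and the form of the variance.

\begin{proof}[Proof of Lemma \ref{est.clt}]
Reveal $V_1,\ldots,V_N$ one at a time. Next, give the edges independent uniform times in $[0,1]$, and reveal the edges with their weights in the order of their times $t_1<\ldots<t_{m/2}$. The times themselves are not revealed. Let $Z_i^{\rm v}$ and $Z_k^{\rm e}$ be the increments of the Doob martingale of $F$ in the two stages. We show that they are uniformly bounded, and that
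\begin{equation}\label{eq.qv}
\frac1N\sum_i(Z_i^{\rm v})^2\prob\E\,\E[\nabla F\mid\cG^{\rm v}]^2\,,\qquad\frac1N\sum_k(Z_k^{\rm e})^2\prob\frac{\bar d}2\,\E\,\E[\nabla F\mid\cG^{\rm e}]^2\,.
\end{equation}
The convergence of the variance then follows by bounded convergence. The central limit theorem follows from \cite[Theorem 2.3]{McL}, with the centring supplied by Fact \ref{f.local}. For the simple graph, use the coupling of Fact \ref{f.simple}, with the same marks on the vertices and on the common edges. Under it, $F$ changes by $O_p(1)$.

\emph{The first stage.} Let $F^{(i)}$ be the value of $F$ after resampling $V_i$. Then
\[
Z_i^{\rm v}=\E[F-F^{(i)}\mid V_1,\ldots,V_i]\,,
\]
which is bounded. The neighbourhood of $i$ is explored by drawing half-edges uniformly. Given $V_1,\ldots,V_i$, consider the law of the degree and the potential at a uniform half-edge. By Kolmogorov's inequality it converges weakly to the corresponding law for the root of a branch, in probability and uniformly in $i$. The difference $F-F^{(i)}$ is a continuous function of a bounded neighbourhood, and collisions in the exploration have probability $o(1)$. Hence $\E|Z_i^{\rm v}-u(d_i,V_i)|\to0$ uniformly in $i$, where $u$ is the function representing $\E[\nabla F\mid\cG^{\rm v}]$. The law of large numbers gives the first limit in \eqref{eq.qv}.

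\emph{The second stage.} Suppose that the $k$-th edge joins the half-edges $a,b$ and has weight $J$. Complete the first $k-1$ edges to a marked graph $G^-$, using a new uniform matching of the free half-edges and new weights. Let $a',b'$ be the partners of $a,b$ in $G^-$. Form $G^+$ by replacing $aa'$ and $bb'$ with $ab$, of weight $J$, and $a'b'$, of a new weight. If $a'=b$, only reset the weight to $J$.

The graphs $G^-$ and $G^+$ have the conditional laws of $\bbg_N$ before and after step $k$. Hence $Z_k^{\rm e}$ is the mean of $F(G^+)-F(G^-)$ over the completion, and it is bounded.

Let $2k/m\to t\in(0,1)$, so that $t_k\prob t$. Apply Fact \ref{f.local} with the times as additional marks. It shows that, to any fixed depth, the empirical law of the revealed cluster seen from a free half-edge converges in probability to the law of the open cluster of the root of a branch, with parameter $t$.

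Now explore $G^-$ from $a$ and $b$ to a fixed depth. Apart from collisions, which have probability $o(1)$, each free half-edge met is joined to the revealed cluster of a uniform free half-edge, by an edge with a new weight. A branch is built from its open clusters in exactly this way. The limit of the exploration is therefore the edge move, conditioned on $\cG^{\rm e}$, with $a,b,a',b'$ in the roles of the free half-edges at $1,2,3,4$.

Let $u(t,\cdot,\cdot,\cdot)$ be the function of the two clusters and of $J_{12}$ that represents $\E[\nabla F\mid\cG^{\rm e}]$. It is bounded and continuous, symmetric in the clusters, and depends on them only to a fixed depth. Let $u_k$ be its value at $t_k$, the revealed clusters of $a$ and $b$, and $J$. We have shown that $Z_k^{\rm e}-u_k\prob0$ whenever $2k/m\to t\in(0,1)$. By bounded convergence, $N^{-1}\sum_k\E|Z_k^{\rm e}-u_k|\to0$.

Finally, $\sum_ku_k^2$ is the sum, over the edges of $\bbg_N$, of a bounded function of a fixed neighbourhood with its times. Fact \ref{f.local} and \eqref{eq.mtp} give the second limit in \eqref{eq.qv}.
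\end{proof}

\begin{proof}[Proof of Lemma \ref{est.switch}]
Put $\zeta=\tilde H-H$, and let $\tilde P_x$ and $P_y$ be the spectral projections of $\tilde H$ and $H$. Since $\tilde P_x\zeta P_y=(x-y)\tilde P_xP_y$,
\[
\varphi(\tilde H)-\varphi(H)=\sum_{x,y}\varphi^{[1]}(x,y)\,\tilde P_x\zeta P_y\,,
\]
where $\varphi^{[1]}$ is the divided difference. Hence
\[
(\varphi(\tilde H)-\varphi(H))\delta_o=\sum_{a\in S}\kappa_a(\tilde H)\,\zeta\delta_a\,,\qquad\kappa_a(x)=\la\delta_a,\varphi^{[1]}(x,H)\delta_o\ra\,.
\]
As $\chi=1$ near $\supp\varphi$, we have $\varphi^{[1]}(x,y)=\varphi(x)r_x(y)+\chi(y)^2\varphi^{[1]}(x,y)$, the first term being read as zero for $x\notin\supp\varphi$. Therefore,
\[
|\kappa_a(x)|\le|\varphi(x)|\sup_z|r_z(H)(a,o)|+\|\varphi'\|_\infty\|\chi(H)\delta_a\|\,\|\chi(H)\delta_o\|\,.
\]
The lemma follows from the spectral theorem for $\tilde H$ and the bound $\|\varphi(\tilde H)\zeta\delta_a\|\le\|\zeta\|\sum_{b\in S}\|\varphi(\tilde H)\delta_b\|$.
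\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} D.~Aldous and R.~Lyons. Processes on unimodular random networks. \emph{Electron. J. Probab.} 12, 2007.

\bibitem{AY} S.~Athreya and D.~Yogeshwaran. Central limit theorem for statistics of subcritical configuration models. arXiv:1808.06778.

\bibitem{BR} A.~D.~Barbour and A.~R\"ollin. Central limit theorems in the configuration model. \emph{Ann. Appl. Probab.} 29, 2019.

\bibitem{BHY} R.~Bauerschmidt, J.~Huang and H.-T.~Yau. Local Kesten--McKay law for random regular graphs. \emph{Comm. Math. Phys.} 369, 2019.

\bibitem{BST} G.~Biroli, G.~Semerjian and M.~Tarzia. Anderson model on Bethe lattices: density of states, localization properties and isolated eigenvalue. \emph{Prog. Theor. Phys. Suppl.} 184, 2010.

\bibitem{BC} C.~Bordenave and B.~Collins. Eigenvalues of random lifts and polynomials of random permutation matrices. \emph{Ann. of Math.} 190, 2019.

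\bibitem{Bow} L.~Bowen. Strong convergence of the degree regular block model by the polynomial method. arXiv:2612.17118.

\bibitem{CCH} A.~Chakrabarty, S.~Chakraborty and R.~S.~Hazra. Eigenvalues outside the bulk of inhomogeneous Erd\H{o}s--R\'enyi random graphs. \emph{J. Stat. Phys.} 181, 2020.

\bibitem{CGTV} C.-F.~Chen, J.~Garza-Vargas, J.~A.~Tropp and R.~van Handel. A new approach to strong convergence. \emph{Ann. of Math.}, 2026.

\bibitem{DGHH} P.~Dionigi, D.~Garlaschelli, R.~S.~Hazra and F.~den Hollander. Largest eigenvalue of the configuration model and breaking of ensemble equivalence. arXiv:2312.07812.

\bibitem{DGHHM} P.~Dionigi, D.~Garlaschelli, R.~S.~Hazra, F.~den Hollander and M.~Mandjes. Central limit theorem for the principal eigenvalue and eigenvector of Chung--Lu random graphs. \emph{J. Phys. Complex.} 4:015008, 2023.

\bibitem{DM} A.~Dogon and G.~Maor. Strong convergence for zig-zag products and typical spectra of irregular graphs. arXiv:2611.09732.

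\bibitem{Enf} P.~Enflo. On the nonexistence of uniform homeomorphisms between $L_p$-spaces. \emph{Ark. Mat.} 8, 1969.

\bibitem{EKYY} L.~Erd\H{o}s, A.~Knowles, H.-T.~Yau and J.~Yin. Spectral statistics of Erd\H{o}s--R\'enyi graphs I: local semicircle law. \emph{Ann. Probab.} 41, 2013.

\bibitem{Fri} J.~Friedman. A proof of Alon's second eigenvalue conjecture and related problems. \emph{Mem. Amer. Math. Soc.} 195(910), 2008.

\bibitem{FK} Z.~F\"uredi and J.~Koml\'os. The eigenvalues of random symmetric matrices. \emph{Combinatorica} 1, 1981.

\bibitem{HP} R.~S.~Hazra and G.~Passuello. Spectrum of directed inhomogeneous random graphs. arXiv:2607.08696.

\bibitem{vdH} R.~van der Hofstad. \emph{Random Graphs and Complex Networks, Volume 2}. Cambridge University Press, 2024.

\bibitem{Jan05} S.~Janson. The first eigenvalue of random graphs. \emph{Combin. Probab. Comput.} 14, 2005.

\bibitem{Jan20} S.~Janson. Random graphs with given vertex degrees and switchings. \emph{Random Structures Algorithms} 57, 2020. arXiv:1901.09744.

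\bibitem{KT} Y.~Kabashima and H.~Takahashi. First eigenvalue/eigenvector in sparse random symmetric matrices: influences of degree fluctuation. arXiv:1204.5534.

\bibitem{KTW} Y.~Kabashima, H.~Takahashi and O.~Watanabe. Cavity approach to the first eigenvalue problem in a family of symmetric random sparse matrices. arXiv:1001.3935.

\bibitem{KS} M.~Krivelevich and B.~Sudakov. The largest eigenvalue of sparse random graphs. \emph{Combin. Probab. Comput.} 12, 2003.

\bibitem{LWY} M.~Louvaris, D.~T.~Wise and G.~Yehuda. On the spectral radius of the non-backtracking matrix of the configuration model. arXiv:2404.07321.

\bibitem{McL} D.~L.~McLeish. Dependent central limit theorems and invariance principles. \emph{Ann. Probab.} 2, 1974.

\bibitem{SVK} V.~A.~R.~Susca, P.~Vivo and R.~K\"uhn. Top eigenpair statistics for weighted sparse graphs. \emph{J. Phys. A} 52:485002, 2019.

\bibitem{Wil} D.~R.~Wilhelmsen. A Markov inequality in several dimensions. \emph{J. Approx. Theory} 11, 1974.

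\end{thebibliography}

\end{document}
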